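\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Positivity lost in Dunkl translation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dunkl operators, generalized translation, product formulas, Jack polynomials}
\thanks{\emph{2020 Mathematics Subject Classification:} 33C52, 42B10, 43A62, 05E05.}

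\begin{document}

\begin{abstract}
R\"osler proved that all Dunkl translates of a nonnegative radial function are nonnegative. We prove the converse. For every finite reflection group and every positive multiplicity, a finite positive measure with a moment of some order greater than one has only positive translates if and only if it is radial along each irreducible factor of the group. This classifies the translation invariant Markov kernels of Dunkl theory under the same moment condition. We also deduce that, for every positive Jack parameter and in three or more variables, some products of a symmetric and a nonsymmetric Jack polynomial have negative structure constants.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Positivity of the Dunkl translation has been studied in harmonic analysis, in probability and in the theory of special functions, and we first recall what is known. Readers who know this background can go directly to Section~\ref{subsec:aims}, where the results are stated.

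\subsection{Historical background}
To a finite reflection group $W$ acting on a Euclidean space $V$, and a multiplicity function $k$ on its roots, Dunkl \cite{Du} attached a commuting family of deformed directional derivatives $T_v$. Their joint eigenfunctions $E(x,z)$ replace the exponentials $e^{\ip{x}{z}}$ and give rise to the \emph{Dunkl transform} $\F$, which has an inversion formula and a Plancherel theorem \cite{dJ}. Since there is no underlying group, translation is defined on the spectral side \cite{Ro98,Tr}:
\begin{equation}\label{eq:tau}
\F(\tau_xf)(\zeta)=E(x,-i\zeta)\,\F f(\zeta).
\end{equation}
For $k=0$ this is $\tau_xf=f(\cdot-x)$. Convolutions, maximal functions and singular integrals in Dunkl theory are all built from $\tau_x$.

\subsection{Translation and positivity}
The operators $\tau_x$ do not preserve positivity. In rank one this is visible from R\"osler's explicit formula \cite{Ro95}. Thangavelu and Xu \cite{TX} gave a counterexample for the symmetric group. Dziuba\'nski and Hejna \cite{DH1} proved that for every root system and every $k>0$ \emph{some} nonnegative Schwartz function has a translate which takes a negative value.

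In the opposite direction, R\"osler \cite{Ro03} proved that all translates of a nonnegative \emph{radial} function are nonnegative. For this reason many results in the subject, starting with those of \cite{TX}, are stated for radial kernels. The two sets of results leave the following question.

\begin{problem}\label{prob}
Which nonnegative functions, or positive measures, have only nonnegative Dunkl translates?
\end{problem}

In probabilistic terms, Problem~\ref{prob} asks for all \emph{$k$-invariant Markov kernels} in the sense of R\"osler and Voit \cite{RV98}. These are the transition kernels of the Dunkl analogues of random walks and L\'evy processes.

\subsection{Product formulas and Jack polynomials}
The Dunkl operators are equivariant under $W$, but not under the full orthogonal group. One might therefore expect $W$-invariance, rather than radiality, to be the relevant condition. In rank one the two conditions coincide. Let
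\[
J(y,z)=\frac1{|W|}\sum_{w\in W}E(wy,z)
\]
be the Bessel function. The expectation amounts to saying that $E(x,\cdot)J(y,\cdot)$ is always a mixture of Dunkl kernels. By averaging over $x$, this would imply the conjecture discussed in \cite{Ro03} that $J(x,\cdot)J(y,\cdot)$ is a mixture of Bessel functions. In type $A$ the latter is a continuous version of Stanley's positivity conjecture for Jack polynomials \cite{St}. A discrete statement of the same mixed form does hold: by Haglund, Luoto, Mason and van Willigenburg \cite{HLMW}, a Schur polynomial times a Demazure atom is a nonnegative combination of Demazure atoms.

\subsection{Aims and contribution}\label{subsec:aims}
We solve Problem~\ref{prob} for measures with a finite moment of some order greater than one. This includes all compactly supported measures and all Schwartz densities. The answer is that R\"osler's examples are the only ones. For an irreducible group the result reads as follows; the general statement is Theorem~\ref{th:main}.

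\begin{theorem*}
Let $W$ be irreducible and $k>0$. Let $\nu$ be a finite positive measure on $V$ with $\int|y|^p\,d\nu(y)<\infty$ for some $p>1$. Then all Dunkl translates of $\nu$ are positive if and only if $\nu$ is radial.
\end{theorem*}

Thus the failure of positivity found in \cite{DH1} for some Schwartz function occurs for \emph{every} nonradial one, even if it is $W$-invariant and arbitrarily close to a Gaussian. In Section~\ref{sec:app} we derive the classification of $k$-invariant Markov kernels, rule out the mixed product formula, and prove the following (Corollary~\ref{cor:jack}).

\begin{theorem*}
For every positive Jack parameter and every $N\ge3$, some product of a symmetric and a nonsymmetric Jack polynomial in $N$ variables has a negative coefficient in the nonsymmetric Jack basis.
\end{theorem*}

The proof studies the translate of $\nu$ by a distant point $x$. Near each point $wx$ we measure this translate by an amplitude $A_w$. Commutation with the Dunkl operators gives a recursion expressing $A_w$ through the amplitudes of the neighbours $sw$ and $ws$, where $s$ is a reflection. The amplitude of a reflection turns out to be of order $|x|^{-2}$, and that of a product of two reflections of order $|x|^{-3}$. The latter term is odd in $x$, so positivity forces it to vanish. Its vanishing says exactly that the Dunkl transform of $\nu$ has no angular derivative.

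Grouping terms by the factorisations of a rotation into two reflections goes back to Dunkl's proof of commutativity \cite{Du}. The decay of the heat kernel according to the number of reflections used was found by Dziuba\'nski and Hejna \cite{DH2}. Testing an operator on wave packets is a standard tool of semiclassical analysis.

We do not know whether the moment condition can be removed. Our results also do not decide the conjectures of R\"osler and Stanley, in which both factors are symmetric.

\section{Dunkl operators, translations and radial measures}\label{sec:prelim}

In this section we fix notation, collect the known results that we use, and state the main theorem.

\subsection{Dunkl operators and the Dunkl transform}
Let $R\subset V$ be a reduced root system, not necessarily crystallographic, normalised by $\ip\alpha\alpha=2$. Let $R_+$ be a positive system and $W$ the reflection group. We write
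\[
x_\alpha=\ip\alpha x,\qquad s_\alpha x=x-x_\alpha\alpha,\qquad (wf)(x)=f(w^{-1}x).
\]
Let $k\colon R\to(0,\infty)$ be $W$-invariant. Nonnegative multiplicities are covered as well, by deleting the roots with $k_\alpha=0$. The Dunkl operators and the Dunkl weight are
\[
T_vf=\partial_vf+\sum_{\alpha\in R_+}k_\alpha v_\alpha\frac{f-s_\alpha f}{x_\alpha},
\qquad
d\omega(x)=\prod_{\alpha\in R_+}|x_\alpha|^{2k_\alpha}\,dx .
\]
They satisfy $T_vw=wT_{w^{-1}v}$. We put $(f,g)=\int f\bar g\,d\omega$.

The Dunkl kernel is the solution of $T_vE(\cdot,z)=\ip vzE(\cdot,z)$ with $E(0,z)=1$. It is entire and symmetric in its two arguments, and $E(tx,z)=E(x,tz)$. For $x,\zeta\in V$ and every multi-index $m$, one has \cite{dJ,Ro99}
\begin{equation}\label{eq:Ebound}
\overline{E(x,i\zeta)}=E(x,-i\zeta),\qquad |\partial_\zeta^mE(x,i\zeta)|\le|x|^{|m|}.
\end{equation}
For a suitable constant $c_k>0$, the Dunkl transform
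\[
\F f(\zeta)=c_k^{-1}\int f(x)E(x,-i\zeta)\,d\omega(x)
\]
is a bijection of the Schwartz space and extends to a unitary operator on $L^2(\omega)$. It commutes with $W$, its inverse has kernel $c_k^{-1}E(x,i\zeta)$, it maps centred isotropic Gaussians to such Gaussians, and $\F T_vf=i\ip v\zeta\F f$; see \cite{dJ}.

\subsection{Positive translates}
For a finite positive Borel measure $\nu$ on $V$ we set
\[
\varphi_\nu(\zeta)=\int E(y,i\zeta)\,d\nu(y).
\]
By the inversion formula, $\varphi_\nu$ determines $\nu$.

\begin{definition}
The measure $\nu$ \emph{has positive translates} if for every $x\in V$ there is a finite positive measure $\nu_x$ such that
\[
\varphi_{\nu_x}(\zeta)=E(x,i\zeta)\,\varphi_\nu(\zeta)\qquad\text{for all }\zeta\in V.
\]
\end{definition}

\subsection{Radial measures}
Let $\sigma_t$ be the probability measure on the sphere of radius $t$ whose density is proportional to the Dunkl weight, with $\sigma_0=\delta_0$. Then $\varphi_{\sigma_t}(\zeta)=j(t|\zeta|)$, where $j$ is a normalised Bessel function of one variable; see \cite{Ro03}.

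\begin{theorem}[R\"osler \cite{Ro03}]\label{th:roesler}
For $x\in V$ and $t\ge0$ there is a probability measure $\sigma_{x,t}$, weakly continuous in $(x,t)$, such that $\varphi_{\sigma_{x,t}}(\zeta)=E(x,i\zeta)\,j(t|\zeta|)$.
\end{theorem}

Write $V=V_0\oplus V_1\oplus\dots\oplus V_r$, where $V_0$ is the fixed space of $W$ and $V_1,\dots,V_r$ are spanned by the irreducible components of $R$. We mark the components of a vector, and the objects belonging to $V_l$, by a superscript $(l)$. The Dunkl kernel is the product of the kernels of the summands, and the kernel of $V_0$ is the ordinary exponential.

\begin{definition}
A finite positive measure is \emph{radial} if it has the form
\begin{equation}\label{eq:radial}
\int\delta_{y}\otimes\sigma^{(1)}_{t_1}\otimes\dots\otimes\sigma^{(r)}_{t_r}\;dm(y,t_1,\dots,t_r)
\end{equation}
for a finite positive measure $m$ on $V_0\times[0,\infty)^r$.
\end{definition}

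A measure $f\,d\omega$ is radial exactly when, up to a null set, $f(y)$ depends only on $y^{(0)}$ and $|y^{(1)}|,\dots,|y^{(r)}|$.

\begin{theorem}\label{th:main}
Let $\nu$ be a finite positive measure on $V$ with $\int|y|^p\,d\nu(y)<\infty$ for some $p>1$. The following are equivalent.
\begin{enumerate}
\item The measure $\nu$ has positive translates.
\item The function $\varphi_\nu(\zeta)$ depends only on $\zeta^{(0)},|\zeta^{(1)}|,\dots,|\zeta^{(r)}|$.
\item The measure $\nu$ is radial.
\end{enumerate}
\end{theorem}

The new implication is $(1)\Rightarrow(2)$, and it occupies Sections~\ref{sec:packets}--\ref{sec:proof}. We dispose of the other two now.

\begin{proof}[Proof of $(2)\Rightarrow(3)\Rightarrow(1)$]
Assume (2), and average $\varphi_\nu$ over $\zeta^{(l)}$ with respect to $\sigma^{(l)}_{|\zeta^{(l)}|}$, for $l=1,\dots,r$. This does not change $\varphi_\nu$, so
\[
\varphi_\nu(\zeta)=\int e^{i\ip{y^{(0)}}{\zeta^{(0)}}}\prod_{l=1}^rj^{(l)}\bigl(|y^{(l)}|\,|\zeta^{(l)}|\bigr)\,d\nu(y).
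\]
The right-hand side is the transform of a measure of the form \eqref{eq:radial}, which proves (3). If $\nu$ is given by \eqref{eq:radial}, then by Theorem~\ref{th:roesler} we may take
\begin{equation}\label{eq:kernel}
\nu_x=\int\delta_{x^{(0)}+y}\otimes\sigma^{(1)}_{x^{(1)},t_1}\otimes\dots\otimes\sigma^{(r)}_{x^{(r)},t_r}\;dm(y,t_1,\dots,t_r),
\end{equation}
which proves (1).
\end{proof}

\section{Wave packets and a recursion for their amplitudes}\label{sec:packets}

Until the end of Section~\ref{sec:proof}, we fix a measure $\nu$ with positive translates and a finite moment of order $1+\delta$, where $0<\delta<1$. We write $\varphi=\varphi_\nu$. By \eqref{eq:Ebound},
\[
|\nabla_\zeta E(y,i\zeta)-\nabla_\zeta E(y,i\zeta')|\le C\min\bigl(|y|,|y|^2|\zeta-\zeta'|\bigr)\le C|y|^{1+\delta}|\zeta-\zeta'|^\delta .
\]
Hence $\varphi$ and $\nabla\varphi$ are bounded, $\nabla\varphi$ is $\delta$-H\"older, and
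\begin{equation}\label{eq:taylor}
|\varphi(\eta)-\varphi(\zeta)-\ip{\nabla\varphi(\zeta)}{\eta-\zeta}|\le C|\eta-\zeta|^{1+\delta}\qquad(\eta,\zeta\in V).
\end{equation}
Expressions that are linear in a vector are extended complex linearly, so that they make sense for $\nabla\varphi(\zeta)$.

\subsection{Amplitudes}
For $0<\hbar\le1$, let $M$ be the bounded operator on $L^2(\omega)$ given by $\F Mg(\eta)=\varphi(\hbar\eta)\F g(\eta)$, and put $D_v=-i\hbar T_v$. Under $\F$ the operator $D_v$ becomes multiplication by $\hbar\ip v\eta$. Therefore
\begin{equation}\label{eq:commute}
(MD_vg,g')=(Mg,D_vg')
\end{equation}
for Schwartz functions $g,g'$. Let $\mu_x$ be the image of $\nu_{x/\hbar}$ under $y\mapsto\hbar y$. Its transform is $E(x,i\eta)\varphi(\hbar\eta)$, so the inversion formula gives
\begin{equation}\label{eq:positive}
Mg(x)=\int g\,d\mu_x,\qquad \mu_x\ge0,
\end{equation}
for every Schwartz function $g$.

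\begin{definition}
Let $\chi,\chi'$ be real smooth functions with compact support in the same open chamber of $W$. Put $e_\zeta(x)=e^{i\ip x\zeta/\hbar}$. The \emph{amplitude} of $w\in W$ is
\[
A_w(\chi,\chi')=A_w(\chi,\chi';\zeta)=\bigl(M(\chi e_\zeta),\,w(\chi'e_\zeta)\bigr).
\]
\end{definition}

By \eqref{eq:positive},
\begin{equation}\label{eq:double}
A_w(\chi,\chi';\zeta)=\iint\chi(y)\,\chi'(w^{-1}x)\,e^{i\ip{y-w^{-1}x}{\zeta}/\hbar}\,d\mu_x(y)\,d\omega(x).
\end{equation}
From now on, the constants in $O(\cdot)$ and $\lesssim$ may depend on $R,k,\nu,\delta$ and the cutoff functions, but \emph{not on $\hbar$ or $\zeta$}.

Put $L_v\chi=\partial_v\chi+\sum_{\alpha\in R_+}k_\alpha v_\alpha\chi/x_\alpha$. Both $L_v\chi$ and $\chi/x_\alpha$ are again smooth with compact support in the chamber. Since $(s_\alpha x)_\alpha=-x_\alpha$, the definition of $T_v$ gives
\begin{equation}\label{eq:packet}
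D_v(\chi e_\zeta)=\ip v\zeta\,\chi e_\zeta-i\hbar\,(L_v\chi)e_\zeta-i\hbar\sum_{\alpha\in R_+}k_\alpha v_\alpha\,s_\alpha\Bigl(\frac{\chi}{x_\alpha}e_\zeta\Bigr).
\end{equation}

\subsection{First estimates}

\begin{lemma}\label{lem:id}
We have
\[
A_1(\chi,\chi')=\varphi(\zeta)\,(\chi,\chi')-i\hbar\,(L_{\nabla\varphi(\zeta)}\chi,\chi')+O(\hbar^{1+\delta}).
\]
In particular, for every root $\alpha$,
\begin{equation}\label{eq:bracket}
A_1\Bigl(\frac\chi{x_\alpha},\chi'\Bigr)-A_1\Bigl(\chi,\frac{\chi'}{x_\alpha}\Bigr)=i\hbar\,\partial_\alpha\varphi(\zeta)\int\frac{\chi\chi'}{x_\alpha^2}\,d\omega+O(\hbar^{1+\delta}).
\end{equation}
\end{lemma}

\begin{proof}
Let $u=\chi e_\zeta$, $u'=\chi'e_\zeta$ and $d(\eta)=|\hbar\eta-\zeta|$. By \eqref{eq:packet} and the Plancherel theorem, $\|d\,\F u\|$ and $\|d\,\F u'\|$ are $O(\hbar)$ in $L^2(\omega)$. Insert the Taylor expansion \eqref{eq:taylor} of $\varphi(\hbar\eta)$ at $\zeta$ into
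\[
A_1=\int\varphi(\hbar\eta)\,\F u(\eta)\,\overline{\F u'(\eta)}\,d\omega(\eta).
\]
The constant term contributes $\varphi(\zeta)(\chi,\chi')$. The linear term is computed by \eqref{eq:packet} with $v=\nabla\varphi(\zeta)$. The reflected packets in that formula are supported in other chambers, so they are orthogonal to $u'$. By the Cauchy--Schwarz and H\"older inequalities, the remainder is at most
\[
C\,\|d\,\F u\|\,\|d^\delta\F u'\|\le C\,\|d\,\F u\|\,\|d\,\F u'\|^\delta\,\|u'\|^{1-\delta}=O(\hbar^{1+\delta}).
\]
Formula \eqref{eq:bracket} follows from $L_v(\chi/x_\alpha)=(L_v\chi)/x_\alpha-v_\alpha\chi/x_\alpha^2$.
\end{proof}

\begin{lemma}\label{lem:mass}
For $w\ne1$ we have $A_w(\chi,\chi')=O(\hbar^{1+\delta})$.
\end{lemma}

\begin{proof}
Since $\varphi(-\zeta)=\overline{\varphi(\zeta)}$, we have $\nabla\varphi(0)=ia$ with $a\in V$. Let $\chi_0\ge0$ be a nonzero cutoff function in any chamber. By \eqref{eq:taylor} at the origin,
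\[
M\chi_0=\varphi(0)\chi_0+\hbar\,T_a\chi_0+O(\hbar^{1+\delta})\quad\text{in }L^2(\omega).
\]
Comparing supports, we get $(M\chi_0,w\chi_0)=O(\hbar^{1+\delta})$ if $w\neq1$ is not a reflection, and
\[
(M\chi_0,s_\alpha\chi_0)=\hbar\,k_\alpha a_\alpha\int\frac{\chi_0^2}{x_\alpha}\,d\omega+O(\hbar^{1+\delta}).
\]
The left-hand side is nonnegative by \eqref{eq:positive}, while the integral can be given either sign by the choice of the chamber. Hence $a_\alpha=0$, and $(M\chi_0,w\chi_0)=O(\hbar^{1+\delta})$ for all $w\ne1$. Finally, if $\chi_0\ge\max(|\chi|,|\chi'|)$, then $|A_w(\chi,\chi')|\le(M\chi_0,w\chi_0)$ by \eqref{eq:double}.
\end{proof}

\subsection{The recursion}

\begin{proposition}\label{prop:rec}
The function $\varphi$ is $W$-invariant. For $w\in W$, $v\in V$ and $v'=w^{-1}v$, the amplitudes satisfy
\begin{multline}\label{eq:rec}
\ip{v-v'}{\zeta}\,A_w(\chi,\chi')=i\hbar\Bigl[A_w(L_v\chi,\chi')+A_w(\chi,L_{v'}\chi')\\
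+\sum_{\alpha\in R_+}k_\alpha\Bigl(v_\alpha\,A_{s_\alpha w}\Bigl(\frac\chi{x_\alpha},\chi'\Bigr)+v'_\alpha\,A_{ws_\alpha}\Bigl(\chi,\frac{\chi'}{x_\alpha}\Bigr)\Bigr)\Bigr].
\end{multline}
\end{proposition}

\begin{proof}
Apply \eqref{eq:commute} to $g=\chi e_\zeta$ and $g'=w(\chi'e_\zeta)$. Use $D_vw=wD_{v'}$, and expand both sides by \eqref{eq:packet}. This gives \eqref{eq:rec}, except that in place of $A_{s_\alpha w}(\chi/x_\alpha,\chi')$ we find
\begin{equation}\label{eq:prelim}
\Bigl(Ms_\alpha\Bigl(\frac\chi{x_\alpha}e_\zeta\Bigr),\,w(\chi'e_\zeta)\Bigr)=A_{ws_\alpha}\Bigl(s_\alpha\Bigl(\frac{\chi}{x_\alpha}\Bigr),\,s_\alpha\chi';\,s_\alpha\zeta\Bigr).
\end{equation}
In this preliminary identity fix $\zeta$ and $\beta\in R_+$, and take $w=s_\beta$, $v=\beta$ and $\chi=\chi'\ne0$. Then $v'=-\beta$. By Lemma~\ref{lem:mass}, every amplitude that occurs is $O(\hbar^{1+\delta})$, apart from the two in the summand $\alpha=\beta$. Divide by $\hbar$ and let $\hbar\to0$. By Lemma~\ref{lem:id} we obtain
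\[
0=2k_\beta\bigl(\varphi(s_\beta\zeta)-\varphi(\zeta)\bigr)\int\frac{\chi^2}{x_\beta}\,d\omega .
\]
The integral is nonzero, so $\varphi$ is $W$-invariant. Consequently $M$ commutes with $W$, and the left-hand side of \eqref{eq:prelim} equals $A_{s_\alpha w}(\chi/x_\alpha,\chi')$.
\end{proof}

\section{Reflections and rotations}\label{sec:rot}

In this section we use the recursion to find the leading term of $A_w$ when $w$ is a reflection or a product of two reflections. Later we integrate over $\zeta$ across the walls, so the error terms have to be locally integrable. We express them through the function
\[
\rho(t)=|t|^{\delta/2-1}.
\]
By treating the cases $|t|\le\hbar$ and $|t|\ge\hbar$ separately, one sees that
\begin{equation}\label{eq:min}
\min\bigl(\hbar^{1+\delta},\,\hbar^{2+\delta}/|t|\bigr)\le\hbar^{2+\delta/2}\rho(t).
\end{equation}

\subsection{Reflections}
For $\zeta_\alpha\ne0$ we put
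\[
b_\alpha(\zeta)=-\frac{\partial_\alpha\varphi(\zeta)}{\zeta_\alpha}.
\]
Note that $b_{-\alpha}=b_\alpha$. As $\varphi$ is $W$-invariant, the H\"older function $\partial_\alpha\varphi$ vanishes on the wall $\zeta_\alpha=0$. Thus
\begin{equation}\label{eq:b}
|b_\alpha(\zeta)|\lesssim|\zeta_\alpha|^{\delta-1}.
\end{equation}

\begin{lemma}\label{lem:refl}
If $\zeta_\alpha\ne0$, then
\[
A_{s_\alpha}(\chi,\chi')=\hbar^2k_\alpha b_\alpha(\zeta)\int\frac{\chi\chi'}{x_\alpha^2}\,d\omega+O\bigl(\hbar^{2+\delta/2}\rho(\zeta_\alpha)\bigr).
\]
\end{lemma}

\begin{proof}
Take $w=s_\alpha$ and $v=\alpha$ in \eqref{eq:rec}. By Lemma~\ref{lem:mass} and \eqref{eq:bracket},
\[
2\zeta_\alpha A_{s_\alpha}(\chi,\chi')=-2\hbar^2k_\alpha\,\partial_\alpha\varphi(\zeta)\int\frac{\chi\chi'}{x_\alpha^2}\,d\omega+O(\hbar^{2+\delta}).
\]
For $|\zeta_\alpha|\ge\hbar$ the claim follows from \eqref{eq:min}. For $|\zeta_\alpha|\le\hbar$ the amplitude is $O(\hbar^{1+\delta})$ by Lemma~\ref{lem:mass}, and the main term is $O(\hbar^2|\zeta_\alpha|^{\delta-1})$ by \eqref{eq:b}. In this range both are $O(\hbar^{2+\delta/2}\rho(\zeta_\alpha))$.
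\end{proof}

\begin{lemma}\label{lem:other}
Let $u\in W$ be neither the identity nor a reflection. If $u\zeta\ne\zeta$, then
\[
|A_u(\chi,\chi')|\lesssim\hbar^{2+\delta/2}\rho(|\zeta-u\zeta|).
\]
\end{lemma}

\begin{proof}
Use \eqref{eq:rec} for $u$, with $v$ the unit vector in the direction of $\zeta-u\zeta$. Then $\ip{v-v'}\zeta=|\zeta-u\zeta|$. None of the elements $u$, $s_\alpha u$, $us_\alpha$ is the identity, and the right-hand side is linear in $v$. By Lemma~\ref{lem:mass} it is therefore $O(\hbar^{2+\delta})$, uniformly in $v$. Since also $A_u=O(\hbar^{1+\delta})$, the claim follows from \eqref{eq:min}.
\end{proof}

\subsection{Rotations}
Let $w$ be a product of two distinct reflections. It rotates a plane $\Pi$ and fixes $\Pi^\perp$ pointwise. We write $\zeta_\Pi$ for the orthogonal projection of $\zeta$ to $\Pi$. We call $\zeta$ \emph{$\Pi$-regular} if $\zeta_\alpha\ne0$ for all $\alpha\in R\cap\Pi$. The neighbours of $w$ in the recursion are of two kinds.

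\begin{itemize}
\item If $\alpha\in R\cap\Pi$, then $s_\alpha w$ and $ws_\alpha$ are reflections in roots that lie in $\Pi$. Hence, in the set of factorisations
\[
\mathcal P_w=\{(\alpha,\beta)\in(R_+\cap\Pi)^2\mid w=s_\alpha s_\beta\},
\]
each root of $R_+\cap\Pi$ occurs exactly once as a first entry and exactly once as a second entry.

\item If $\alpha\in R\setminus\Pi$, let $u$ be $s_\alpha w$ or $ws_\alpha$. A fixed vector $x$ of $u$ satisfies $w^{\pm1}x-x=s_\alpha x-x$. This vector lies in $\Pi\cap\R\alpha=0$, so $x\in\Pi^\perp$. Hence $u$ is neither the identity nor a reflection, and $|\zeta-u\zeta|\gtrsim|\zeta_\Pi|$. The same two conclusions hold for $u=w$.
\end{itemize}

The map $1-w^{-1}$ is invertible on $\Pi$. For $\Pi$-regular $\zeta$ we can therefore define $v=v(\zeta)\in\Pi$ and $v'=w^{-1}v$ by the equation $v-v'=\zeta_\Pi/|\zeta_\Pi|^2$. Then
\begin{equation}\label{eq:v}
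\ip{v-v'}\zeta=1,\qquad |v|=|v'|\lesssim|\zeta_\Pi|^{-1}.
\end{equation}

\begin{definition}
The \emph{rotation term} of $w$ is the function
\begin{equation}\label{eq:C}
C_w(x,\zeta)=\sum_{(\alpha,\beta)\in\mathcal P_w}k_\alpha k_\beta\left(\frac{v_\alpha\,b_\beta(\zeta)}{x_\alpha x_\beta^2}+\frac{v'_\beta\,b_\alpha(\zeta)}{x_\alpha^2x_\beta}\right).
\end{equation}
\end{definition}

It is a rational function of $x$, homogeneous of degree $-3$. Each summand is unchanged if $\alpha$ or $\beta$ is replaced by its negative.

\begin{proposition}\label{prop:rot}
For $\Pi$-regular $\zeta$ we have
\[
\left|\hbar^{-3}A_w(\chi,\chi';\zeta)-i\int\chi\chi'\,C_w(\cdot,\zeta)\,d\omega\right|\lesssim\hbar^{\delta/2}H(\zeta_\Pi),
\]
where $H(\eta)=|\eta|^{-1}\sum_{\alpha\in R_+\cap\Pi}\rho(\eta_\alpha)$. The function $H$ is integrable against every Gaussian density on $\Pi$.
\end{proposition}

\begin{proof}
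Use \eqref{eq:rec} with $v=v(\zeta)$, so that the left-hand side is $A_w(\chi,\chi')$. Inside the bracket, the summands indexed by roots in $\Pi$ add up to
\[
\sum_{(\alpha,\beta)\in\mathcal P_w}\Bigl(k_\alpha v_\alpha\,A_{s_\beta}\Bigl(\frac\chi{x_\alpha},\chi'\Bigr)+k_\beta v'_\beta\,A_{s_\alpha}\Bigl(\chi,\frac{\chi'}{x_\beta}\Bigr)\Bigr).
\]
By Lemma~\ref{lem:refl} and \eqref{eq:v}, this equals
\[
\hbar^2\int\chi\chi'\,C_w(\cdot,\zeta)\,d\omega+O\bigl(\hbar^{2+\delta/2}H(\zeta_\Pi)\bigr).
\]
Every other term in the bracket is linear in $v$ and involves an element $u$ to which Lemma~\ref{lem:other} applies, with $|\zeta-u\zeta|\gtrsim|\zeta_\Pi|$. These terms are $O(\hbar^{2+\delta/2}|\zeta_\Pi|^{-1}\rho(|\zeta_\Pi|))$, and so they fit into the same error.

Finally, $H$ is homogeneous of degree $\delta/2-2>-2$ on the plane $\Pi$. Its singularities on the unit circle have exponent $\delta/2-1>-1$. This gives the integrability.
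\end{proof}

\subsection{When the rotation term vanishes}

\begin{lemma}\label{lem:alg}
Let $\alpha,\beta\in R_+$ be distinct and not orthogonal, let $w=s_\alpha s_\beta$, and let $\zeta$ be $\Pi$-regular. If $C_w(\cdot,\zeta)$ vanishes identically, then $b_\alpha(\zeta)=b_\beta(\zeta)$.
\end{lemma}

\begin{proof}
We compute the residue of $C_w$ along the wall $x_\beta=0$. Put $c=\ip\alpha\beta\ne0$ and $\gamma=s_\beta\alpha=\alpha-c\beta$. Then $w=s_\beta s_\gamma$ and $k_\gamma=k_\alpha$. Up to the sign of $\gamma$, the only pairs in $\mathcal P_w$ that contain $\beta$ are $(\alpha,\beta)$ and $(\beta,\gamma)$. From $w\gamma=-\alpha$ and $w\beta=c\alpha-\beta$ we get
\[
v'_\gamma=-v_\alpha,\qquad v'_\beta=cv_\alpha-v_\beta .
\]
The two pairs therefore contribute
\[
k_\alpha k_\beta\left(\frac{v_\alpha b_\beta}{x_\beta^2}\Bigl(\frac1{x_\alpha}-\frac1{x_\gamma}\Bigr)+\frac{v'_\beta b_\alpha}{x_\alpha^2x_\beta}+\frac{v_\beta b_\gamma}{x_\beta x_\gamma^2}\right)
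\]
to \eqref{eq:C}. Since $x_\gamma=x_\alpha-cx_\beta$, at a generic point of the wall we find
\[
\lim_{x_\beta\to0}x_\beta\,C_w(x,\zeta)=\frac{k_\alpha k_\beta}{x_\alpha^2}\Bigl(v'_\beta(b_\alpha-b_\beta)+v_\beta(b_\gamma-b_\beta)\Bigr).
\]
The relation $\partial_\gamma=\partial_\alpha-c\,\partial_\beta$ gives $\zeta_\gamma(b_\gamma-b_\beta)=\zeta_\alpha(b_\alpha-b_\beta)$. Moreover,
\[
v'_\beta\zeta_\gamma+v_\beta\zeta_\alpha=c\,(v_\alpha\zeta_\alpha+v_\beta\zeta_\beta-cv_\alpha\zeta_\beta)=c\,\ip v{\zeta-w\zeta}=c,
\]
where the last step is \eqref{eq:v}. Hence
\[
\lim_{x_\beta\to0}x_\beta\,C_w(x,\zeta)=\frac{c\,k_\alpha k_\beta}{x_\alpha^2\,\zeta_\gamma}\,(b_\alpha-b_\beta),
\]
and the lemma follows.
\end{proof}

\begin{example}
In type $A_2$, with simple roots $\alpha,\beta$ and $\gamma=\alpha+\beta$, the element $w$ is a $3$-cycle. Summing over its three factorisations into transpositions gives
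\[
C_w(x,\zeta)=k^2\,\frac{\zeta_\beta\,\partial_\alpha\varphi-\zeta_\alpha\,\partial_\beta\varphi}{x_\alpha x_\beta x_\gamma\;\zeta_\alpha\zeta_\beta\zeta_\gamma}.
\]
Up to a constant factor, the numerator is the angular derivative of $\varphi$.
\end{example}

\section{Proof of the main theorem}\label{sec:proof}

We now use positivity a second time.

\begin{proposition}\label{prop:vanish}
Let $w$ be a product of two distinct reflections. Then $C_w(\cdot,\zeta)=0$ for every $\Pi$-regular $\zeta$.
\end{proposition}

\begin{proof}
Let $\chi\ge0$ be a cutoff function in a chamber, and put
\[
\Gamma_\chi(\zeta)=i\int\chi^2\,C_w(\cdot,\zeta)\,d\omega .
\]
This function is continuous at $\Pi$-regular points. By \eqref{eq:b} and \eqref{eq:v},
\[
|\Gamma_\chi(\zeta)|\lesssim|\zeta_\Pi|^{-1}\sum_{\alpha\in R_+\cap\Pi}|\zeta_\alpha|^{\delta-1},
\]
so $\Gamma_\chi$ is integrable against Gaussians on every plane parallel to $\Pi$.

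Let $g_t$ be the centred Gaussian probability density on $\Pi$ with covariance $t\cdot\mathrm{id}$. For $\zeta\in V$ we set
\[
I_\hbar(\zeta)=\int_\Pi A_w(\chi,\chi;\zeta+\eta)\,g_t(\eta)\,d\eta,
\qquad
I_\chi(\zeta)=\int_\Pi\Gamma_\chi(\zeta+\eta)\,g_t(\eta)\,d\eta .
\]
Proposition~\ref{prop:rot} shows that $\hbar^{-3}I_\hbar(\zeta)\to I_\chi(\zeta)$ as $\hbar\to0$. This holds for every $\zeta\in V$, including $\zeta=0$.

On the other hand, write $q=(y-w^{-1}x)/\hbar$. By \eqref{eq:double},
\[
I_\hbar(\zeta)=\iint\chi(y)\,\chi(w^{-1}x)\,e^{-t|q_\Pi|^2/2}\,e^{i\ip q\zeta}\,d\mu_x(y)\,d\omega(x).
\]
All factors other than $e^{i\ip q\zeta}$ are nonnegative, so $|I_\hbar(\zeta)|\le I_\hbar(0)$. In the limit, $I_\chi(0)$ is real and
\begin{equation}\label{eq:dom}
|I_\chi(\zeta)|\le I_\chi(0)\qquad\text{for all }\zeta\in V.
\end{equation}

The function $\chi^-(x)=\chi(-x)$ is also a nonnegative cutoff function in a chamber. Since $C_w$ is odd in $x$ and $\omega$ is even, we have $I_{\chi^-}=-I_\chi$. Applying \eqref{eq:dom} to both $\chi$ and $\chi^-$ gives $I_\chi(0)=0$, and then \eqref{eq:dom} gives $I_\chi\equiv0$.

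Letting $t\to0$, we obtain $\Gamma_\chi(\zeta)=0$ at every $\Pi$-regular $\zeta$. Since $\chi$ is arbitrary, $C_w(\cdot,\zeta)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, $(1)\Rightarrow(2)$]
Let $\zeta$ lie on no wall. By Proposition~\ref{prop:vanish} and Lemma~\ref{lem:alg}, we have $b_\alpha(\zeta)=b_\beta(\zeta)$ whenever $\alpha$ and $\beta$ are not orthogonal. Hence $b_\alpha(\zeta)$ takes a single value $b^{(l)}(\zeta)$ on the roots of the $l$-th irreducible component. These roots span $V_l$, so
\[
(\nabla\varphi(\zeta))^{(l)}=-b^{(l)}(\zeta)\,\zeta^{(l)}.
\]
Thus every infinitesimal rotation of $V_l$ annihilates $\varphi$ away from the walls. Since $\varphi$ is $C^1$, it annihilates $\varphi$ everywhere. If $\dim V_l\ge2$, it follows that $\varphi$ depends on $\zeta^{(l)}$ only through its norm. If $\dim V_l=1$, the same conclusion follows from the $W$-invariance in Proposition~\ref{prop:rec}.
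\end{proof}

\begin{remark}
The measures $\mu_x$ were used only for $x$ in compact subsets of open chambers, and only for small $\hbar$. It is therefore enough to assume in (1) that $\nu_x$ exists for all $x$ outside a bounded set. For a nonradial measure, positivity fails for arbitrarily distant translations.
\end{remark}

\section{Applications}\label{sec:app}

\subsection{Functions and Markov kernels}

\begin{corollary}
Let $f\in L^1(\omega)\cap L^2(\omega)$ be nonnegative, with $\int|y|^pf\,d\omega<\infty$ for some $p>1$. Then $\tau_xf\ge0$ almost everywhere for every $x\in V$ if and only if $f\,d\omega$ is radial.
\end{corollary}

\begin{proof}
Let $\nu=f\,d\omega$. Suppose that $\tau_xf\ge0$, and let $g=e^{-\varepsilon|\cdot|^2}$. As $\F g>0$, the Plancherel and inversion formulas give
\[
(\tau_xf,g)\le\|\F f\|_\infty\int\F g\,d\omega=c_k\|\F f\|_\infty .
\]
Letting $\varepsilon\to0$ shows that $\tau_xf\,d\omega$ is a finite measure. By \eqref{eq:tau} it can serve as $\nu_x$. Conversely, if $\nu_x$ exists, then it agrees with $\tau_xf\,d\omega$ on Schwartz functions, so $\tau_xf\ge0$. Now apply Theorem~\ref{th:main}.
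\end{proof}

A Markov kernel $P$ on $V$ is called $k$-invariant \cite{RV98} if $\varphi_{P(x,\cdot)}(\zeta)=E(x,i\zeta)\,\varphi_{P(0,\cdot)}(\zeta)$ for all $x$ and $\zeta$. Theorem~\ref{th:main} gives the following classification.

\begin{corollary}
Let $P$ be a $k$-invariant Markov kernel such that $P(0,\cdot)$ has a finite moment of some order greater than one. Then $P(x,\cdot)$ is given by \eqref{eq:kernel} for a probability measure $m$. If $W$ is irreducible, then $P(x,\cdot)=\int_0^\infty\sigma_{x,t}\,dm(t)$ is a mixture of R\"osler's spherical means.
\end{corollary}

\subsection{Product formulas}
We call a function of $\zeta$ a \emph{mixture} if it equals $\varphi_\mu$ for a probability measure $\mu$.

\begin{corollary}\label{cor:product}
Let $y\in V$.
\begin{enumerate}
\item The product $E(x,i\zeta)E(y,i\zeta)$ is a mixture for every $x$ if and only if $y\in V_0$.
\item The product $E(x,i\zeta)J(y,i\zeta)$ is a mixture for every $x$ if and only if $y^{(l)}=0$ for all $l\ge1$ with $\dim V_l\ge2$.
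\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:main} to $\delta_y$ and to the uniform measure on the orbit $Wy$. For $t>0$ the measure $\sigma^{(l)}_t$ has two equal atoms if $\dim V_l=1$, and no atoms if $\dim V_l\ge2$.
\end{proof}

\subsection{Heckman--Opdam and Jack polynomials}
Let $R$ now be an irreducible reduced crystallographic root system spanning $V$, with its usual root lengths. Rescaling the roots does not change the operators $T_v$. Let $\mathsf E_\eta$ and $\mathsf P_\mu$ be the nonsymmetric and symmetric Heckman--Opdam polynomials of multiplicity $k>0$. They are indexed by weights and by dominant weights respectively, and are real linear combinations of the functions $e^{\ip\gamma z}$, where $\gamma$ runs over the weights. Let $G(\lambda,z)$ be Opdam's hypergeometric function. We use the following facts.

\begin{itemize}
\item We have $\mathsf E_\eta(0)>0$ and $\mathsf E_\eta(z)/\mathsf E_\eta(0)=G(\tilde\eta,z)$, where $\tilde\eta-\eta$ is bounded. Also $\mathsf P_\mu(0)>0$, and $\mathsf P_\mu/\mathsf P_\mu(0)$ is the $W$-average of $\mathsf E_\mu/\mathsf E_\mu(0)$ \cite{Op}.
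\item By triangularity, the $\mathsf E_\gamma$ with $|\gamma|\le t$ span the same space as the exponentials with $|\gamma|\le t$ \cite{Op}.
\item As $\varepsilon\to0$, we have $G(\lambda/\varepsilon,\varepsilon z)\to E(\lambda,z)$, locally uniformly in $(\lambda,z)\in V\times V$ \cite{dJ2}.
\end{itemize}

The limit argument below follows the method of R\"osler and Voit \cite{RV04}.

\begin{corollary}\label{cor:jack}
Suppose that $R$ has rank at least two, and let $\mu\ne0$ be a dominant weight. For every sufficiently large $n$ there is a weight $\eta$ such that $\mathsf P_{n\mu}\mathsf E_\eta$ has a negative coefficient in the basis $(\mathsf E_\gamma)$.
\end{corollary}

\begin{proof}
Suppose that, for infinitely many $n$, the coefficients are nonnegative for all $\eta$. Given $x\in V$, choose weights $\eta_n$ with $\eta_n/n\to x$. For these $n$,
\[
\frac{\mathsf P_{n\mu}(z/n)}{\mathsf P_{n\mu}(0)}\;G(\tilde\eta_n,z/n)=\sum_\gamma p_{n,\gamma}\,G(\tilde\gamma,z/n),\qquad p_{n,\gamma}\ge0,
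\]
where the sum runs over $|\gamma|\le n|\mu|+|\eta_n|$. Setting $z=0$ gives $\sum_\gamma p_{n,\gamma}=1$. The probability measures $\sum_\gamma p_{n,\gamma}\delta_{\tilde\gamma/n}$ are supported in a fixed ball, so a subsequence converges weakly to a probability measure $\pi$. In the limit,
\[
J(\mu,z)\,E(x,z)=\int E(\xi,z)\,d\pi(\xi)\qquad(z\in V).
\]
Both sides are entire in $z$, so the identity also holds for $z\in iV$. As $x$ is arbitrary, this contradicts Corollary~\ref{cor:product}(2).
\end{proof}

For $R=A_{N-1}$, the polynomials $\mathsf P_\mu$ and $\mathsf E_\eta$ are the symmetric and nonsymmetric Jack polynomials in $N$ variables with parameter $1/k$, restricted to the locus where the product of the variables is one. Homogeneous polynomials of a given degree are determined by this restriction. This proves the second theorem of Section~\ref{subsec:aims}.

\begin{thebibliography}{99}

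\bibitem{Du} C.~F.~Dunkl, \emph{Differential-difference operators associated to reflection groups}, Trans. Amer. Math. Soc. \textbf{311} (1989), 167--183.

\bibitem{DH1} J.~Dziuba\'nski and A.~Hejna, \emph{Remarks on Dunkl translations of non-radial kernels}, J. Fourier Anal. Appl. \textbf{29} (2023).

\bibitem{DH2} J.~Dziuba\'nski and A.~Hejna, \emph{Upper and lower bounds for the Dunkl heat kernel}, Calc. Var. Partial Differential Equations \textbf{62} (2023).

\bibitem{HLMW} J.~Haglund, K.~Luoto, S.~Mason and S.~van Willigenburg, \emph{Refinements of the Littlewood--Richardson rule}, Trans. Amer. Math. Soc. \textbf{363} (2011), 1665--1686.

\bibitem{dJ} M.~F.~E.~de Jeu, \emph{The Dunkl transform}, Invent. Math. \textbf{113} (1993), 147--162.

\bibitem{dJ2} M.~F.~E.~de Jeu, \emph{Paley--Wiener theorems for the Dunkl transform}, Trans. Amer. Math. Soc. \textbf{358} (2006), 4225--4250.

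\bibitem{Op} E.~M.~Opdam, \emph{Harmonic analysis for certain representations of graded Hecke algebras}, Acta Math. \textbf{175} (1995), 75--121.

\bibitem{Ro95} M.~R\"osler, \emph{Bessel-type signed hypergroups on $\R$}, in: Probability measures on groups and related structures XI, World Scientific, 1995, 292--304.

\bibitem{Ro98} M.~R\"osler, \emph{Generalized Hermite polynomials and the heat equation for Dunkl operators}, Comm. Math. Phys. \textbf{192} (1998), 519--542.

\bibitem{Ro99} M.~R\"osler, \emph{Positivity of Dunkl's intertwining operator}, Duke Math. J. \textbf{98} (1999), 445--463.

\bibitem{Ro03} M.~R\"osler, \emph{A positive radial product formula for the Dunkl kernel}, Trans. Amer. Math. Soc. \textbf{355} (2003), 2413--2438.

\bibitem{RV98} M.~R\"osler and M.~Voit, \emph{Markov processes related with Dunkl operators}, Adv. in Appl. Math. \textbf{21} (1998), 575--643.

\bibitem{RV04} M.~R\"osler and M.~Voit, \emph{Positivity of Dunkl's intertwining operator via the trigonometric setting}, Int. Math. Res. Not. (2004), no.~63, 3379--3389.

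\bibitem{St} R.~P.~Stanley, \emph{Some combinatorial properties of Jack symmetric functions}, Adv. Math. \textbf{77} (1989), 76--115.

\bibitem{TX} S.~Thangavelu and Y.~Xu, \emph{Convolution operator and maximal function for the Dunkl transform}, J. Anal. Math. \textbf{97} (2005), 25--55.

\bibitem{Tr} K.~Trim\`eche, \emph{Paley--Wiener theorems for the Dunkl transform and Dunkl translation operators}, Integral Transforms Spec. Funct. \textbf{13} (2002), 17--38.

\end{thebibliography}

\end{document}
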